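\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sn}{{\mathcal N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\adj}{\operatorname{adj}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of approximation for monomial singularities]{A short proof of the approximation theorem for Nash sets with monomial singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baro, Fernando and Ruiz proved that a $\sC^\nu$ semialgebraic map from a Nash set with monomial singularities to a Nash monomial crossings is a limit of Nash maps, provided it preserves irreducible components. Their approximation loses a number of derivatives that is exponential in the dimension of the target manifold. We give a short proof in which no derivative is lost. We show that the target is, component by component, a Nash neighborhood retract of a union of coordinate subspaces. A map can then be approximated one coordinate at a time.
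\end{abstract}
\maketitle

\section{Introduction}

To approximate a differentiable semialgebraic map into a Nash manifold by Nash maps, one approximates its coordinates, by the theorem of Efroymson and Shiota \cite{ef,s}, and returns to the manifold by a tubular retraction. A singular target has no such retraction. For targets that look locally like unions of coordinate subspaces, Baro, Fernando and Ruiz \cite{bfr} nevertheless obtained an approximation theorem, by a long induction over the intersections of the components. The aim of this paper is to show that the classical argument still works for these targets once they are suitably embedded.

Let $M\subset\R^a$ and $N\subset\R^b$ be \emph{Nash manifolds}, that is, semialgebraic $\sC^\infty$ submanifolds, of dimensions $m$ and $n$. A semialgebraic function on $M$ is called $\sS^\nu$ if it is of class $\sC^\nu$, and \emph{Nash} if it is of class $\sC^\infty$. A \emph{Nash set} $X\subset M$ is the zero set of a Nash function. A map on $X$ is $\sS^\nu$ (resp.\ Nash) if its coordinates have $\sS^\nu$ (resp.\ Nash) extensions to an open semialgebraic neighborhood of $X$. Approximation refers to the semialgebraic Whitney topology, recalled in Section \ref{sec:pre}.

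\begin{defn}[\cite{bfr}]\label{def:mon}
A Nash set $X\subset M$ has \emph{monomial singularities} if each $x\in X$ is the center of a Nash chart of $M$ in which $X$ is a union of coordinate subspaces. The maximal ones among these subspaces give the irreducible components of the germ $X_x$, which we call the \emph{branches} of $X$ at $x$. If moreover the irreducible components of the Nash set $X$ are Nash manifolds, $X$ is a \emph{Nash monomial crossings}.
\end{defn}

A map $f:X\to Y$ of Nash sets \emph{preserves irreducible components} if it sends each irreducible component $X_i$ of $X$ into some irreducible component $Y_j$ of $Y$. In Section \ref{sec:maps} we prove the following.

\begin{thm}\label{main}
Let $X\subset M$ be a Nash set with monomial singularities, $Y\subset N$ a Nash monomial crossings and $\nu\ge0$ an integer. Let $f:X\to Y$ be an $\sS^\nu$ map that preserves irreducible components. Then every $\sS^\nu$ neighborhood of $f$ contains a Nash map $g:X\to Y$ such that $g(X_i)\subset Y_j$ whenever $f(X_i)\subset Y_j$.
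\end{thm}

This contains the main theorem of Baro, Fernando and Ruiz \cite[Thm.\ 1.7]{bfr}, which assumes $\nu\ge q=m\big(\binom{n}{[n/2]}-1\big)$ and gives approximation in the $\sS^{\nu-q}$ topology.

The key construction concerns the following families, of which the components of $Y$ are an example.

\begin{defn}\label{def:fam}
A \emph{monomial family} in $N$ is a finite family $Y_1,\dots,Y_s$ of connected closed Nash submanifolds of $N$ such that each $y\in N$ is the center of a Nash chart in which every $Y_j$ through $y$ is a coordinate subspace.
\end{defn}

\begin{prop}\label{retract}
Let $Y_1,\dots,Y_s$ be a monomial family in $N$. There are a closed Nash embedding $e:N\to\R^K$, coordinate subspaces $L_1,\dots,L_s$ of $\R^K$, an open semialgebraic neighborhood $W$ of $e(N)$ and a Nash map $r:W\to N$ such that
$$
r\circ e=\Id_N,\qquad e(Y_j)\subset L_j,\qquad r(W\cap L_j)\subset Y_j\qquad(1\le j\le s).
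$$
\end{prop}

This is proved in Section \ref{sec:retract} and is used twice. Applied to the target, it turns each condition $g(X_i)\subset Y_j$ into the vanishing of some coordinates on $X_i$, and so reduces Theorem \ref{main} to the next statement. Applied to the source, it reduces that statement to an explicit formula in $\R^K$ (Section \ref{sec:fun}).

\begin{prop}\label{dense}
Let $X\subset M$ be a Nash set with monomial singularities and $\nu\ge0$. Every $\sS^\nu$ function on $M$ that vanishes on $X$ can be $\sS^\nu$ approximated by Nash functions on $M$ that vanish on $X$.
\end{prop}

Let us compare with earlier work. The proof in \cite{bfr}, the only one we know of, classifies monomial singularities and shows by Artin approximation with bounds that each type occurs on a semialgebraic set. It then establishes weak normality, the existence of a finite atlas of monomial charts, continuous extension operators and division by monomials. The final induction over the intersections of the $Y_j$ costs $m$ derivatives at each level. These results have their own interest, but we neither use nor reprove them. Our only deep inputs are two general theorems on which \cite{bfr} also relies: Efroymson--Shiota approximation and the Coste--Shiota theorem on global equations \cite{cs}.

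We do borrow two ideas from \cite{bfr}. The operator in Step 1 of Section \ref{sec:fun} is a weighted form of the inclusion--exclusion formula of \cite[\S4]{bfr}, and the gluing in Step 3 is adapted from \cite[\S7]{bfr}. Lemma \ref{branches} is a weak substitute for the finiteness theorems of \cite{fgr} and \cite[\S5]{bfr}; we obtain it from the classical Nash blow-up. The construction closest to Proposition \ref{retract} is that of Fernando and Ghiloni \cite{fg}, who use the results of \cite{bfr} to build compatible Nash retractions onto the strata of a normal crossing divisor. For a smooth variant of the theorem of \cite{bfr} see \cite{gs}, and for approximation of maps into Nash manifolds with corners see \cite{cf}.

\section{Preliminaries}\label{sec:pre}

We collect here the results that we quote. We also use freely the Tarski--Seidenberg principle, and the facts that a Nash manifold is a Nash retract of an open semialgebraic neighborhood \cite[8.9.5]{bcr} and has a closed Nash embedding in some affine space \cite{s}. All \emph{coverings} are finite, open and semialgebraic. The integer $\nu\ge0$ is fixed.

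\subsection{Differentiable semialgebraic functions}
Let $\sn(M)\subset\sS^\nu(M)$ be the rings of Nash and of $\sS^\nu$ functions. Choose finitely many Nash vector fields that span the tangent bundle of $M$. A basic neighborhood of $0$ in $\sS^\nu(M)$ consists of the functions whose derivatives of orders $0,\dots,\nu$ along these fields are smaller in absolute value than a given positive continuous semialgebraic function. The resulting topology does not depend on the fields. For a Nash set $X\subset M$, the ring $\sS^\nu(X)$ has the quotient topology of the restriction $\sS^\nu(M)\to\sS^\nu(X)$. Spaces of maps are topologized coordinatewise.

\begin{fact}\label{sh}
\textup{(i) \cite[II.1.6, II.4.1]{s}} $\sS^\nu(M)$ is a topological ring, and $\sn(M)$ is dense in it.

\textup{(ii) \cite[II.1.5]{s}} Restriction to a closed Nash submanifold is continuous. So is the map $\sS^\nu(M,\R^K)\to\sS^\nu(M,\R^b)$, $F\mapsto R\circ F$, for each $\sS^\nu$ map $R:\R^K\to\R^b$.

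\textup{(iii) \cite[II.2]{s}} Every covering of $M$ has a subordinate $\sS^\nu$ partition of unity.
\end{fact}

If the support of $\varphi\in\sS^\nu(M)$ lies in an open semialgebraic set $U$, the Leibniz rule shows that $h\mapsto\varphi h$, extended by zero, is a continuous map $\sS^\nu(U)\to\sS^\nu(M)$.

\subsection{Ideals of Nash functions}
Let $\sn_x$ be the ring of Nash germs at $x\in M$.

\begin{fact}\label{alg}
\textup{(i) \cite[\S8.7]{bcr}} The ring $\sn(M)$ is noetherian, and $\sn(M)\to\sn_x$ is flat for each $x\in M$.

\textup{(ii) \cite{cs}} Suppose that a sheaf of ideals of Nash germs on $M$ is generated, on each member $U$ of a covering, by finitely many elements of $\sn(U)$. Then it is generated by its global sections.
\end{fact}

By (i), extension of ideals to $\sn_x$ commutes with finite intersections and with the quotients $({\mathfrak a}:h)=\{g: gh\in{\mathfrak a}\}$. Also, an ideal of $\sn(M)$ without zeros contains $1$, since the sum of the squares of its generators is a unit.

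For a closed semialgebraic set $Z\subset M$, let $I(Z)\subset\sn(M)$ and $I(Z_x)\subset\sn_x$ be the ideals of functions and of germs that vanish on $Z$. We call $Z$ \emph{coherent} if
$$
I(Z)\sn_x=I(Z_x)\quad\text{for all }x\in M.
$$
Such a $Z$ is the zero set of $I(Z)$, hence a Nash set. By Fact \ref{alg}, \emph{$Z$ is coherent as soon as $Z\cap U$ is coherent in $U$ for each member $U$ of a covering.}

\begin{lem}\label{coh}
\textup{(i)} A finite union of closed Nash submanifolds of $M$ is coherent.

\textup{(ii)} If $Z$ is coherent and $U\subset M$ is open and semialgebraic, then $I(Z\cap U)=I(Z)\sn(U)$.
\end{lem}

\begin{proof}
(i) Since extension commutes with finite intersections, it suffices to treat one submanifold $B$. Let $\rho:V\to B$ be a Nash retraction, with $V\subset M$ open and semialgebraic. The coordinates of $z-\rho(z)$ generate $I(B_x)$ for every $x\in V$: this is clear if $x\notin B$, and otherwise we write $g\in I(B_x)$ as $g(z)-g(\rho(z))$ and take divided differences. Now use the covering $\{V,M\setminus B\}$.

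(ii) If $g\in I(Z\cap U)$, the ideal $(I(Z)\sn(U):g)$ extends to $(I(Z_x):g)=\sn_x$ at every $x\in U$. It has no zeros, so it contains $1$.
\end{proof}

\section{Nash sets with monomial singularities}\label{sec:mono}

An irreducible component of $X$ may cross itself. We first show that one covering is enough to separate all branches.

\begin{lem}\label{branches}
Let $X\subset M$ be a Nash set with monomial singularities. There is a covering of $M$ by sets $U$ such that $X\cap U$ is the union of a monomial family in $U$. In particular, $X$ is coherent.
\end{lem}

\begin{proof}
We may assume $X\ne\varnothing$. Identify each linear subspace of $\R^a$ with the matrix of the orthogonal projection onto it, and put
$$
\Gamma=\{(x,T_xB): x\in X,\ B\text{ a branch of $X$ at }x\}\subset M\times\R^{a\times a}.
$$
Let $\pi:\Gamma\to M$ be the projection. In a chart as in Definition \ref{def:mon}, write $X=B_1\cup\dots\cup B_d$, where the $B_\ell$ are coordinate subspaces, none containing another. Over this chart, $\Gamma$ is the disjoint union of the images of the continuous maps
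$$
\gamma_\ell:B_\ell\to\Gamma,\quad z\mapsto(z,T_zB_\ell).
$$
Hence $\Gamma$ is the closure in $M\times\R^{a\times a}$ of the set of pairs $(z,T_zX)$ such that $X$ is a $\sC^1$ manifold near $z$, and so it is semialgebraic.

The fibers of $\pi$ are finite. By semialgebraic triviality \cite[9.3.2]{bcr}, $X$ is a finite union of semialgebraic sets $S$ such that $\pi^{-1}(S)$ is a disjoint union of graphs $\Gamma_1,\dots,\Gamma_k$ of continuous semialgebraic maps on $S$. Fix one $S$. The sets
$$
V_i=\{w\in\Gamma:\dist(w,\Gamma_i)<\dist(w,\Gamma_j)\text{ for all }j\ne i\}
$$
are semialgebraic, disjoint and open in $\Gamma$. Moreover $\Gamma_i\subset V_i$, because each $\Gamma_j$ is closed in $\pi^{-1}(S)$. Let $U$ be the set of all $x\in M$ such that $\pi^{-1}(x)$ is contained in $\bigcup_iV_i$ and has at most one point in each $V_i$. It is semialgebraic and contains $S$ and $M\setminus X$. As $S$ varies, the sets $U$ therefore cover $M$.

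Let $x\in X\cap U$, and take a chart as above centered at $x$. Then $\gamma_\ell(x)\in V_{i(\ell)}$ for distinct indices $i(1),\dots,i(d)$. By continuity, $\gamma_\ell(B_\ell\cap\Omega)\subset V_{i(\ell)}$ for all $\ell$ if $\Omega$ is a small neighborhood of $x$ in $M$. It follows that $\Omega\subset U$, that $\pi(V_{i(\ell)})\cap\Omega=B_\ell\cap\Omega$, and that the other sets $\pi(V_i)$ miss $\Omega$. Thus $U$ is open, and the connected components of the sets $\pi(V_i)\cap U$ form a monomial family in $U$ with union $X\cap U$.

Each $X\cap U$ is coherent by Lemma \ref{coh}(i), hence so is $X$.
\end{proof}

\begin{lem}\label{comp}
Let $X\subset M$ be a Nash set with monomial singularities. Every union of irreducible components of $X$ has monomial singularities. If $X$ is a Nash monomial crossings, its irreducible components form a monomial family.
\end{lem}

\begin{proof}
Given a component $X_i$, choose $h\in\sn(M)\setminus I(X_i)$ vanishing on the other components. As $I(X_i)$ is prime, $I(X_i)=(I(X):h)$. For $x\in X$, coherence gives
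$$
I(X_i)\sn_x=(I(X_x):h)=\bigcap_BI(B),
$$
where $B$ runs over the branches at $x$ on which $h$ does not vanish identically. So $X_{i,x}$ is a union of branches of $X$, which proves the first claim. If $X_i$ is a manifold, each of its nonempty germs is a single branch. It is also connected, since it is irreducible and its connected components are Nash sets by Lemma \ref{coh}(i).
\end{proof}

\section{Retractions for monomial families}\label{sec:retract}

Let $Y_1,\dots,Y_s$ be a monomial family in $N$. We call a pair $(u,\xi)$, consisting of a Nash function and a Nash vector field on $N$, \emph{adapted} if
\begin{center}
for each $j$, either $u$ vanishes on $Y_j$ or $\xi$ is tangent to $Y_j$.
\end{center}
For coordinate subspaces of $\R^n$ the pairs $(x_\ell,\partial/\partial x_\ell)$ are adapted, and every vector $v$ equals $\sum_\ell dx_\ell(v)\,\partial/\partial x_\ell$. Unlike the coordinates themselves, this identity is easy to globalize.

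\begin{lem}\label{pairs}
There are finitely many adapted pairs $(e_k,\xi_k)$ such that
\begin{equation}\label{id}
\sum_kd_ye_k(v)\,\xi_k(y)=v\quad\text{for all }y\in N,\ v\in T_yN.
\end{equation}
\end{lem}

\begin{proof}
The functions $c\in\sn(N)$ such that $c\Id$ is a finite sum of endomorphisms $du(\cdot)\,\xi$ of the tangent bundle, with $(u,\xi)$ adapted, form an ideal. We must show that it contains $1$, so it suffices to find, for each $y\in N$, an element that does not vanish at $y$.

Choose Nash coordinates $x_1,\dots,x_n$ centered at $y$ in which each $Y_j$ through $y$ has equations $x_\ell=0$, $\ell\in\lambda_j$. Let $Z_\ell$ be the union of the $Y_j$ such that $y\in Y_j$ and $\ell\in\lambda_j$. By Lemma \ref{coh}(i), the germ $x_\ell$ is a combination of elements of $I(Z_\ell)$ with coefficients in $\sn_y$. Replacing the coefficients by affine functions with the same $1$-jets at $y$, we obtain $u_\ell\in I(Z_\ell)$ with $d_yu_\ell=d_yx_\ell$. By the same lemma, there is $h\in\sn(N)$ with $h(y)\ne0$ that vanishes on all the $Y_j$ missing $y$.

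Let $A$ be the Gram matrix of the gradients $\nabla u_1,\dots,\nabla u_n$ for the metric induced by $\R^b$, and let $\Delta=\det A$, so that $\Delta(y)\ne0$. Define Nash vector fields on $N$ by
$$
\xi_\ell=h\Delta\sum_{i=1}^n(\adj A)_{\ell i}\nabla u_i.
$$
They satisfy $du_i(\xi_\ell)=h\Delta^2\delta_{i\ell}$. Where $\Delta=0$ they vanish, and elsewhere the $du_i$ are a basis of the cotangent space. Hence
$$
\sum_\ell du_\ell(\cdot)\,\xi_\ell=h\Delta^2\Id.
$$

It remains to see that $(u_\ell,\xi_\ell)$ is adapted. If $y\notin Y_j$, then $\xi_\ell$ vanishes on $Y_j$. If $y\in Y_j$ and $\ell\in\lambda_j$, then $u_\ell$ vanishes on $Y_j$. Finally let $y\in Y_j$ and $\ell\notin\lambda_j$. At a point $z\in Y_j$ with $\Delta(z)\ne0$, the inclusion $T_zY_j\subset\bigcap_{i\in\lambda_j}\ker d_zu_i$ is an equality, as both sides have dimension $n-\#\lambda_j$. Thus $\xi_\ell(z)\in T_zY_j$. At the other points of $Y_j$ the field $\xi_\ell$ is zero.
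\end{proof}

The retraction will be that of a tubular neighborhood whose fibers, instead of being orthogonal to $N$, are determined by the fields $\xi_k$.

\begin{proof}[Proof of Proposition \ref{retract}]
Any pair $(u,0)$ is adapted and can be added to those of Lemma \ref{pairs} without affecting \eqref{id}. So we may assume that $e_1,\dots,e_K$ include the coordinates of a closed Nash embedding of $N$ and, for each $j$, a function with zero set $Y_j$. Then $e=(e_1,\dots,e_K)$ is a closed Nash embedding, by which we identify $N$ with $e(N)$. The coordinate subspaces
$$
L_j=\{t\in\R^K: t_k=0\text{ for all $k$ such that }e_k\in I(Y_j)\}
$$
satisfy $N\cap L_j=Y_j$. For $t\in\R^K$ consider the vector field on $N$ given by
$$
\eta_t(y)=\sum_k\big(t_k-e_k(y)\big)\,\xi_k(y).
$$
\emph{If $t\in L_j$, then $\eta_t$ is tangent to $Y_j$.} Indeed, in each summand either the coefficient vanishes on $Y_j$ or $\xi_k$ is tangent to $Y_j$.

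Let $D$ be the set of all $t\in\R^K$ such that $\eta_t$ has a unique zero $r(t)$ nearest to $t$, this zero is nondegenerate, and $r(t)\in Y_j$ whenever $t\in L_j$. Both $D$ and $r:D\to N$ are semialgebraic. Let $W$ be the interior in $\R^K$ of the set of points of $D$ at which $r$ is continuous. It is semialgebraic, and by the implicit function theorem $r$ is smooth, hence Nash, on $W$. We only have to check that each $y\in N$ lies in $W$ and that $r(y)=y$.

The field $\eta_y$ vanishes at $y$, and by \eqref{id} its derivative there is $-\Id$. So there is an open neighborhood $\Omega$ of $y$ in $N$ such that, for $t$ near $y$, the field $\eta_t$ has exactly one zero $z(t)$ in $\Omega$. This zero is nondegenerate and continuous in $t$, and $z(y)=y$. For $t$ near $y$ it is closer to $t$ than any point of $N\setminus\Omega$, so it is the unique nearest zero.

If $y\notin Y_j$, then $y\notin L_j$, and no $t$ near $y$ lies in $L_j$. If $y\in Y_j$, apply the implicit function theorem on the manifold $Y_j$ to the fields $\eta_t|_{Y_j}$, $t\in L_j$; for $t=y$ the derivative at $y$ is again $-\Id$. For $t\in L_j$ near $y$ we get a zero of $\eta_t$ in $Y_j\cap\Omega$, which must be $z(t)$. Thus $D$ contains a neighborhood of $y$, on which $r=z$. Hence $y\in W$ and $r(y)=y$.
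\end{proof}

\section{Approximation for functions}\label{sec:fun}

\begin{proof}[Proof of Proposition \ref{dense}]
Let $f\in\sS^\nu(M)$ vanish on $X$. We show that $f$ is in the closure of $I(X)$.

\smallskip
\emph{Step 1. $M=\R^K$ and $X$ is a union of coordinate subspaces $L_1,\dots,L_s$.} For an integer $p\ge0$ and $h\in\sS^\nu(\R^K)$ put
$$
\|h\|_p=\sup\big\{(1+|t|^2)^p\,|\partial^\alpha h(t)|: t\in\R^K,\ |\alpha|\le\nu\big\}\in[0,\infty].
$$
Every positive continuous semialgebraic function on $\R^K$ is bounded below by some $c(1+|t|^2)^{-p}$ with $c>0$ \cite[2.6.2]{bcr}. So the sets $\{\|h\|_p<c\}$ form a basis of neighborhoods of $0$. Fix $p$, let $\pi_j$ be the orthogonal projection onto $L_j$, and define linear operators
$$
(E_jh)(t)=\frac{h(\pi_jt)}{(1+|t-\pi_jt|^2)^p},\qquad \Pi=(\Id-E_s)\circ\cdots\circ(\Id-E_1).
$$
The function $h-E_jh$ vanishes on $L_j$. Since $\pi_j(L_i)\subset L_i$, it also vanishes on each $L_i$ on which $h$ does. Therefore $\Pi$ maps $\sn(\R^K)$ into $I(X)$. Moreover $\Pi f=f$, because $E_jf=0$ for all $j$.

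The factors $h(\pi_jt)$ and $(1+|t-\pi_jt|^2)^{-p}$ depend on disjoint sets of variables, and each derivative of the second is bounded by a constant times that factor. As
$$
1+|t|^2\le(1+|\pi_jt|^2)(1+|t-\pi_jt|^2),
$$
we get $\|E_jh\|_p\le C\|h\|_p$ with $C$ independent of $h$ and $j$. Thus, for $g\in\sn(\R^K)$,
$$
\|\Pi g-f\|_p=\|\Pi(g-f)\|_p\le(1+C)^s\|g-f\|_p,
$$
and the right-hand side can be made arbitrarily small by Fact \ref{sh}(i).

\smallskip
\emph{Step 2. $X$ is the union of a monomial family in $M$.} Apply Proposition \ref{retract} to this family, and identify $M$ with $e(M)\subset\R^K$. Choose $\psi\in\sS^\nu(\R^K)$ with support in $W$ and equal to $1$ on $M$. The function $\psi\cdot(f\circ r)\in\sS^\nu(\R^K)$ extends $f$ and vanishes on every $L_j$. By Step 1 it is in the closure of $I(\bigcup_jL_j)$. Restriction to $M$ is continuous and maps this ideal into $I(X)$, so $f$ is in the closure of $I(X)$.

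\smallskip
\emph{Step 3. The general case.} Let $\{U_k\}$ be the covering of Lemma \ref{branches} and $\{\varphi_k\}$ a subordinate $\sS^\nu$ partition of unity. By Step 2 there are $g_k\in I(X\cap U_k)$ arbitrarily close to $f|_{U_k}$, and then $\sum_k\varphi_kg_k$ is arbitrarily close to $\sum_k\varphi_kf=f$. Let $h_1,\dots,h_d$ generate $I(X)$. As $X$ is coherent, Lemma \ref{coh}(ii) gives $g_k=\sum_ic_{ki}h_i$ with $c_{ki}\in\sn(U_k)$. Hence
$$
\sum_k\varphi_kg_k=\sum_ic_ih_i,\qquad\text{where }c_i=\sum_k\varphi_kc_{ki}\in\sS^\nu(M).
$$
Approximating the $c_i$ by Nash functions, we see that this function is in the closure of $I(X)$. Therefore so is $f$.
\end{proof}

\section{Approximation for maps}\label{sec:maps}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{comp} the components $Y_j$ of $Y$ form a monomial family. Let $e$, $L_j$, $W$ and $r$ be given by Proposition \ref{retract}. Since $e$ has a Nash extension to a neighborhood of $N$ in $\R^b$, the map $e\circ f$ is $\sS^\nu$. Extend it to an $\sS^\nu$ map $F=(F_1,\dots,F_K):M\to\R^K$.

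Let $Z_k$ be the union of the components of $X$ on which $F_k$ vanishes identically. It has monomial singularities by Lemma \ref{comp}, so Proposition \ref{dense} provides $G_k\in I(Z_k)$ arbitrarily close to $F_k$. Put $G=(G_1,\dots,G_K)$. If $f(X_i)\subset Y_j$, then $F(X_i)\subset L_j$, and as $L_j$ is a coordinate subspace,
\begin{equation}\label{inL}
G(X_i)\subset L_j.
\end{equation}

Multiplying $r$ by a bump function, we get an $\sS^\nu$ map $R:\R^K\to\R^b$ that agrees with $r$ on an open semialgebraic set $W'$ with $e(N)\subset W'\subset W$. The continuous semialgebraic function $\dist(x,X)+\dist(F(x),\R^K\setminus W')$, with the convention $\dist(\cdot,\varnothing)=1$, is positive on $M$. If $|G-F|$ is smaller than it, then $G(X)\subset W'$, and
$$
g=r\circ G|_X=(R\circ G)|_X
$$
is a Nash map. By \eqref{inL}, $f(X_i)\subset Y_j$ implies $g(X_i)\subset r(W\cap L_j)\subset Y_j$. In particular $g(X)\subset Y$, because $f$ preserves irreducible components. Finally, by Fact \ref{sh}(ii), $R\circ G$ tends to $R\circ F$ as $G$ tends to $F$. Hence $g$ tends to $(R\circ F)|_X=r\circ e\circ f=f$ in $\sS^\nu(X,Y)$.
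\end{proof}

\begin{remark}
If $f$ is the restriction of an $\sS^\nu$ map $H:M\to N$, we can take $F=e\circ H$ and require $G(M)\subset W'$. Then $r\circ G:M\to N$ is a Nash map, arbitrarily $\sS^\nu$ close to $H$, that sends $X_i$ into $Y_j$ whenever $H$ does. This is the form of approximation needed for the classification of Nash manifolds with divisorial corners in \cite[Thm.\ 1.8]{bfr}, where the hypothesis $\nu>m^2$ serves to make up for the loss of derivatives.
\end{remark}

\end{document}
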